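\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Yy}{{\mathcal Y}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title[Rigid product systems]
{Rigid product systems, and the homotopy problem
for single-vertex $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

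\begin{abstract}
The product systems over $\NN^k$ whose generating fibers have given finite
dimensions $n_1,\dots,n_k$ are parametrized by the unitary solutions of a
Yang--Baxter equation. Fletcher, Gillaspy and Sims asked whether the space of
solutions is connected. It is when at most two of the $n_i$ exceed one. We
show that in all other cases it is disconnected, except possibly when every
$n_i\le3$ and at most two of the $n_i$ equal $3$. The number of components
which contain a $k$-graph is unbounded. We also show that the lexicographic
product systems over $\NN^3$ with pairwise coprime dimensions can be deformed
only by scalar twists.
\end{abstract}
\maketitle

\section*{Introduction}

A product system of Hilbert spaces over $\NN^2$ is determined by its fibers
$V_1$ and $V_2$ over the two generators, together with the unitary
$V_1\otimes V_2\to V_2\otimes V_1$ which compares the two ways of multiplying
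them. This unitary is arbitrary, so any two systems with the same
finite-dimensional fibers can be deformed into one another. Over $\NN^k$ there
is one unitary for each pair of generators, and associativity imposes a
Yang--Baxter equation for each triple \cite{fs}. For fibers of dimensions
$n=(n_1,\dots,n_k)$ the solutions, which are called {\em unitary cocycles\/},
form a compact real algebraic set $\Yy(n)$. Those which consist of permutation
matrices are the single-vertex $k$-graphs of Kumjian and Pask \cite{kp}.

Barlak, Omland and Stammeier \cite{bos} conjectured that the $K$-theory of the
$C^*$-algebra of such a $k$-graph does not depend on its factorization rules;
for $k=2$ this follows from work of Evans \cite{evans}. Fletcher, Gillaspy and
Sims \cite{fgs} proved that the $K$-theory is constant along paths in
$\Yy(n)$, so that the conjecture would follow if $\Yy(n)$ were connected. They
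observed that it is connected when $k=2$, and left the question open for
$k\ge3$ \cite[Section~4]{fgs}. Here we answer their question in the negative,
and for each $k$ we decide whether $\Yy(n)$ is connected for all but finitely
many $n$.

The obstruction is a form of rigidity which first appears in rank three. The
closest precedents we know of are Eisermann's deformation theory for the
Yang--Baxter operators of quandles \cite{eis} and Nicoara's criterion for a
commuting square to be isolated \cite{nic}. Both constrain the deformation
more than we can: in $\Yy(n)$ the operators move independently of one another,
and no commuting square condition is imposed along a path. We follow Weil's
method \cite{weil} of deducing rigidity from the vanishing of a cohomology
group. The vanishing is proved by averaging, in the spirit of Ocneanu rigidity
\cite{eno}, and resembles the vanishing of cohomology below the top degree for
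commuting toral automorphisms \cite{kk}.

Section~\ref{section:cocycles} contains definitions and examples, and the
observation that $\Yy(n)$ is connected if at most two of the $n_i$ exceed one.
In Section~\ref{section:deformations} we linearize the Yang--Baxter equation.
In Section~\ref{section:ergodic} we single out a class of cocycles which we
call ergodic, and prove that an ergodic direct summand survives every
deformation of the cocycle which contains it
(Theorem~\ref{theorem:persistence}). Our main result,
Theorem~\ref{theorem:main}, then follows from the construction of small
ergodic cocycles: if at least three of the $n_i$ exceed one, then $\Yy(n)$ is
disconnected provided that some $n_i\ge4$ or three of the $n_i$ equal $3$.
Moreover, the number of components which contain a $k$-graph grows faster than
any power of the third largest $n_i$. In Theorem~\ref{theorem:lexicographic}
we determine the component of a lexicographic product system over $\NN^3$ with
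pairwise coprime dimensions. It follows that in every rank $k\ge3$ the
$k$-graphs which motivated the conjecture of \cite{bos} cannot be deformed to
products of $1$-graphs.

\section{The space of unitary cocycles}\label{section:cocycles}

All Hilbert spaces in this paper are finite-dimensional, $\Tr$ is the
unnormalized trace, and spaces of operators carry the Hilbert--Schmidt inner
product. A {\em cocycle\/} on Hilbert spaces $V_1,\dots,V_k$ is a family
$R=(R_{ij})_{i<j}$ of unitaries $R_{ij}\in\End(V_i\otimes V_j)$ such that
\begin{equation}\label{eq:YB}
R_{ij}R_{il}R_{jl}=R_{jl}R_{il}R_{ij}
\qquad\text{for $i<j<l$,}
\end{equation}
where each operator acts on the indicated factors of
$V_1\otimes\dots\otimes V_k$. If we put $R_{ji}:=R_{ij}^*$, then \eqref{eq:YB}
holds for all distinct $i,j,l$, so we are free to permute the indices. We write
$\Yy(n)$ for the space of cocycles on $\CC^{n_1},\dots,\CC^{n_k}$, where the
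$n_i$ are positive integers. Being a real algebraic set, $\Yy(n)$ has finitely
many components, and they are path-connected.

Let $U_{ij}:V_i\otimes V_j\to V_j\otimes V_i$ be $R_{ij}$ followed by the flip.
Then \eqref{eq:YB} is equivalent to
\begin{equation}\label{eq:braid}
(U_{jl}\otimes1)(1\otimes U_{il})(U_{ij}\otimes1)
=(1\otimes U_{ij})(U_{il}\otimes1)(1\otimes U_{jl}),
\end{equation}
which says that the $U_{ij}^*$ form a unitary cocycle in the sense of
\cite{fgs}. By \cite[Theorems~2.1 and~2.2]{fs} there is a product system $E$
over $\NN^k$ with $E_{e_i}=V_i$ in which $\xi\in V_i\otimes V_j$ and
$U_{ij}\xi$ have the same image under multiplication, and every product system
with these generating fibers arises in this way.

For $I\subseteq\{1,\dots,k\}$ we write $E_I$ for the fiber over
$\sum_{i\in I}e_i$, abbreviating to $E_i$, $E_{ij}$ and so on. When $i<j$ we
identify $E_{ij}$ with $V_i\otimes V_j$. Given operators $X:E_s\to E_{s'}$ and
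$Y:E_t\to E_{t'}$, we denote by $X\otimes Y:E_{s+t}\to E_{s'+t'}$ the operator
$xy\mapsto(Xx)(Yy)$. The identity on $V_l$ is $1_l$. Thus $X\otimes1_l$ and
$1_l\otimes X$ are operators between the same spaces, and in general they
differ.

Two cocycles $R$ and $R'$ are {\em equivalent\/} if
$R'_{ij}=(g_i\otimes g_j)R_{ij}(g_i\otimes g_j)^*$ for some unitaries $g_i$,
and $R'$ is a {\em twist\/} of $R$ if $R'_{ij}\in\TT R_{ij}$ for all $i<j$.
Neither operation changes the component of a cocycle in $\Yy(n)$.

\begin{example}
{\em ($k$-graphs.)\/}
If each $R_{ij}$ permutes the standard basis of
$\CC^{n_i}\otimes\CC^{n_j}$, then the $U_{ij}$ are the factorization rules of a
$k$-graph with one vertex and $n_i$ edges of color $i$, and we call $R$ a
$k$-graph. The {\em trivial cocycle\/} $1$, in which every $R_{ij}$ is the
identity, is a product of $1$-graphs.
\end{example}

\begin{example}\label{example:lexicographic}
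{\em (Lexicographic cocycles.)\/}
The lexicographic product system \cite[Examples~1.4]{fowrae} has fiber $\CC^N$
over $s\in\NN^k$, where $N=\prod n_i^{s_i}$. With bases indexed from $0$, the
product of $\delta_x\in\CC^N$ and $\delta_y\in\CC^m$ is
$\delta_{xm+y}\in\CC^{Nm}$. Its cocycle is the $k$-graph given by
\[
R_{ij}(\delta_x\otimes\delta_y)=\delta_{x'}\otimes\delta_{y'}
\qquad\text{when $xn_j+y=y'n_i+x'$.}
\]
\end{example}

\begin{example}
{\em (Direct sums.)\/}
Let $S$ and $S'$ be cocycles on spaces $A_i$ and $B_i$. Define
$(S\oplus S')_{ij}$ to be $S_{ij}$ on $A_i\otimes A_j$, $S'_{ij}$ on
$B_i\otimes B_j$, and the identity on $A_i\otimes B_j$ and $B_i\otimes A_j$.
This is a cocycle on the spaces $A_i\oplus B_i$, because on each mixed summand
of a triple tensor product at most one of the three operators in \eqref{eq:YB}
acts nontrivially.
\end{example}

\begin{prop}\label{prop:connected}
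If at most two of the $n_i$ exceed one, then $\Yy(n)$ is connected.
\end{prop}

\begin{proof}
We may assume that $k\ge2$ and $n_l=1$ for $l\ge3$. Then \eqref{eq:YB} says
that the unitaries $R_{1l}\in\End V_1$ $(l\ge3)$ commute with one another, that
the same is true of the $R_{2l}\in\End V_2$, and that $R_{12}$ commutes with
each $R_{1l}\otimes R_{2l}$. Define real powers of unitaries using a fixed
branch of the logarithm. First replace $R_{12}$ by $R_{12}^t$ and let $t$
decrease from $1$ to $0$; then do the same for all the other $R_{ij}$. This
gives a path in $\Yy(n)$ from $R$ to $1$.
\end{proof}

\begin{remark}\label{remark:restriction}
For $k\ge3$, forgetting all but three indices is a continuous map
$\Yy(n)\to\Yy(n_1,n_2,n_3)$. It has a section, which sets $R_{ij}:=1$ for
$j>3$ and takes $3$-graphs to $k$-graphs. So to find components of $\Yy(n)$ it
is enough to work with $k=3$.
\end{remark}

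\begin{remark}
A homotopy in the sense of \cite{fgs} between two of our product systems is a
product system of Hilbert $C[0,1]$-modules. If the left actions are by compact
operators, then these modules are finitely generated and projective, hence
free, and a choice of orthonormal bases produces a path in $\Yy(n)$. Thus
cocycles in different components are not joined by any such homotopy.
\end{remark}

\section{Deformations}\label{section:deformations}

In this section and the next, $k=3$. Let $R$ be a cocycle with product system
$E$. For $l\notin I$ define $\partial_l:\End E_I\to\End E_{I\cup\{l\}}$ by
\[
\partial_lX:=X\otimes1_l-1_l\otimes X.
\]
Put $C^1:=\bigoplus_i\End E_i$ and $C^2:=\bigoplus_{i<j}\End E_{ij}$, and
define $d:C^1\to C^2$ and $d:C^2\to\End E_{123}$ by
\[
(dZ)_{ij}:=\partial_iZ_j-\partial_jZ_i,
\qquad
dX:=\partial_1X_{23}-\partial_2X_{13}+\partial_3X_{12}.
\]
Both maps preserve adjoints, and $d^2=0$ because the $\partial_l$ commute.

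\begin{prop}\label{prop:slice}
Let $\Nn_{ij}\subseteq\End E_{ij}$ and $\Nn_{123}\subseteq\End E_{123}$ be
unital $*$-subalgebras such that $\Nn_{123}$ contains $\Nn_{ij}\otimes1_l$ and
$1_l\otimes\Nn_{ij}$ whenever $\{i,j,l\}=\{1,2,3\}$. Suppose that every
$X\in C^2$ with $dX\in\Nn_{123}$ belongs to $dC^1+\bigoplus\Nn_{ij}$. Then
every cocycle sufficiently close to $R$ is equivalent to one of the form
$(R_{ij}a_{ij})$ with $a_{ij}\in\Nn_{ij}$.
\end{prop}

\begin{proof}
Let $W=(W_{ij})$ be a family of unitaries $W_{ij}\in\End E_{ij}$. By
\eqref{eq:braid}, $(R_{ij}W_{ij})$ is a cocycle if and only if
\begin{multline*}
\Psi(W):=(W_{23}\otimes1_1)(1_2\otimes W_{13})(W_{12}\otimes1_3)\\
-(1_3\otimes W_{12})(W_{13}\otimes1_2)(1_1\otimes W_{23})
\end{multline*}
vanishes in $\End E_{123}$. Equivalence takes the form
$(g\cdot W)_{ij}=(g_j\otimes g_i)W_{ij}(g_i\otimes g_j)^*$. The derivatives at
the identity of $g\mapsto g\cdot1$ and of $\Psi$ are the two maps $d$.

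Let $\mathfrak z$ and $\mathfrak n$ be the skew-adjoint parts of $C^1$ and
$\bigoplus\Nn_{ij}$, and let $\mathfrak x$ be a complement for
$d\mathfrak z+\mathfrak n$ in the skew-adjoint part of $C^2$. The map
\[
(Z,N,X)\in\mathfrak z\times\mathfrak n\times\mathfrak x
\mapsto e^Z\cdot(e^Ne^X)
\]
is a submersion at $0$, so every $W$ near $1$ is equivalent to $e^Ne^X$ for
some small $N$ and $X$. Let $q$ be the linear quotient map of $\End E_{123}$ by
$\Nn_{123}$, and put $f(N,X):=q(\Psi(e^Ne^X))$. Then $f(N,0)=0$ for all $N$.
The derivative of $f$ with respect to $X$ at $(0,0)$ is $q\circ d$, and taking
skew-adjoint parts in our hypothesis shows that this is injective on
$\mathfrak x$. Hence there is $c>0$ such that
$\lVert f(N,X)\rVert\ge c\lVert X\rVert$ near $(0,0)$, and $\Psi(e^Ne^X)=0$
forces $X=0$.
\end{proof}

We will verify the hypothesis of Proposition~\ref{prop:slice} by means of the
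following criterion for exactness of a Koszul complex.

\begin{lemma}\label{lemma:koszul}
Let $M_I$, $I\subseteq\{1,2,3\}$, be vector spaces, and for $l\notin I$ let
$D_l:M_I\to M_{I\cup\{l\}}$ and $\epsilon_l:M_{I\cup\{l\}}\to M_I$ be linear
maps. Suppose that $D_l$ and $\epsilon_l$ commute with $D_m$ for $m\ne l$, and
that $\epsilon_lD_l$ is invertible on $M_I$ whenever $l\notin I$.

\textup{(1)} If $l,m\notin I$ are distinct, and $X\in M_{I\cup\{l\}}$ and
$Y\in M_{I\cup\{m\}}$ satisfy $D_mX=D_lY$, then $X=D_lZ$ and $Y=D_mZ$ for some
$Z\in M_I$.

\textup{(2)} If $X_{ij}\in M_{ij}$ satisfy $D_1X_{23}-D_2X_{13}+D_3X_{12}=0$,
then there are $Z_i\in M_i$ such that $X_{ij}=D_iZ_j-D_jZ_i$ for all $i<j$.
\end{lemma}

\begin{proof}
The map $L_l:=(\epsilon_lD_l)^{-1}\epsilon_l$ is a left inverse for $D_l$ which
commutes with $D_m$ for $m\ne l$.

(1) Put $Z:=L_mY$. Then $D_lZ=L_mD_lY=X$, and $D_l(Y-D_mZ)=0$ gives $Y=D_mZ$.

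(2) Put $Z_i:=-L_3X_{i3}$ for $i=1,2$. Applying $L_3$ to the given relation
shows that $X_{12}=D_1Z_2-D_2Z_1$, and the relation becomes
\[
D_2(X_{13}+D_3Z_1)=D_1(X_{23}+D_3Z_2).
\]
By (1) there is $Z_3\in M_3$ such that $X_{i3}+D_3Z_i=D_iZ_3$ for $i=1,2$.
\end{proof}

\section{Ergodic cocycles}\label{section:ergodic}

Let $S$ be a cocycle on spaces $A_1,A_2,A_3$ of dimension at least two, and let
$A$ be its product system. We call $S$ {\em ergodic\/} if, whenever
$\{i,j,l\}=\{1,2,3\}$,
\begin{itemize}
\item[(E1)] $\Tr((x\otimes1_j)(y\otimes1_i))=\Tr(x)\Tr(y)$ for all
$x\in\End A_i$ and $y\in\End A_j$; and
\item[(E2)] if $Y\in\End A_{ij}$ satisfies
$1_l\otimes Y=\lambda Y\otimes1_l$ for some $\lambda\in\TT$, then $Y$ is a
scalar.
\end{itemize}
Condition (E1) is the commuting square condition; that is, it says that
$S_{ij}$ is biunitary. Neither condition is affected by twisting.

Given Hilbert spaces $B_i$, possibly zero, let $P_i$ be the projection of
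$A_i\oplus B_i$ onto $A_i$, and put $\Nn_i:=\CC P_i\oplus\End B_i$. We say that
a cocycle {\em contains\/} $S$ if it is equivalent to a cocycle $R$ on spaces
$A_i\oplus B_i$ of the form
\begin{equation}\label{eq:contains}
R_{ij}=(S\oplus1)_{ij}\,a_{ij}
\qquad\text{with $a_{ij}\in\Nn_i\otimes\Nn_j$.}
\end{equation}
For example, every direct sum $S\oplus S'$ contains $S$.

\begin{theorem}\label{theorem:persistence}
If $S$ is ergodic, then for every $n=(n_1,n_2,n_3)$ the cocycles which contain
$S$ form an open and closed subset of $\Yy(n)$.
\end{theorem}

We first extend (E2) to operators between different fibers. As in
\cite[Lemma~3.3]{fowler}, such operators can be disposed of when the dimensions
of the fibers differ; condition (E1) takes care of the remaining case.

\begin{lemma}\label{lemma:eigen}
Suppose $S$ is ergodic, $\{i,j,l\}=\{1,2,3\}$, and $J,J'\subseteq\{i,j\}$. If
$Y:A_J\to A_{J'}$ is nonzero and $1_l\otimes Y=\lambda Y\otimes1_l$ for some
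$\lambda\in\TT$, then $J=J'$ and $Y$ is a scalar.
\end{lemma}

\begin{proof}
The operators which satisfy such a relation are closed under adjoints,
composition and tensor products, and include the identities. So if $J=J'$ we
can tensor $Y$ with an identity and apply (E2). In general it follows that
$Y^*Y$ and $YY^*$ are nonzero scalars. Thus $\dim A_J=\dim A_{J'}$, and we may
assume that $Y$ is unitary. If $J\ne J'$, then neither set contains the other,
so we may take $J=\{i\}$ and $J'=\{j\}$. By (E2) the unitary
$Y\otimes Y^*\in\End A_{ij}$ is a scalar. Conjugating by it gives
$x\otimes1_j=YxY^*\otimes1_i$ for all $x\in\End A_i$, and for nonzero $x$ of
trace zero this contradicts (E1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:persistence}]
The set is closed because the $a_{ij}$ and the unitaries which implement an
equivalence range over compact sets. To see that it is open, let $R$ be as in
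\eqref{eq:contains}, and let $E$ be its product system. After twisting $S$,
which does not change the set, we may assume that $R_{ij}$ restricts to
$S_{ij}$ on $A_i\otimes A_j$. Then $A$ is a subsystem of $E$.

The operator $(S\oplus1)_{ij}$ commutes with $\Nn_i\otimes\Nn_j$, so $R_{ij}$
normalizes this algebra and commutes with its central projections $P_i\otimes1$
and $1\otimes P_j$. Consequently the subalgebra
$\Nn_I:=\bigotimes_{i\in I}\Nn_i$ of $\End E_I$ does not depend on the order of
the factors. For $i\in I$ the same is true of the projection on $E_I$ induced
by $P_i$, which we also denote by $P_i$. It suffices to show that the algebras
$\Nn_I$ satisfy the hypothesis of Proposition~\ref{prop:slice}.

Let $\Phi$ be the orthogonal projection of $\End E_I$ onto $\Nn_I$, and let
$M_I$ be its kernel. Since $\Phi(X\otimes Y)=\Phi(X)\otimes\Phi(Y)$, $\Phi$
commutes with each $\partial_l$. Replacing $X$ by $X-\Phi(X)$, we see that we
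need only prove:
\begin{equation}\label{eq:exact}
\text{if $X\in\textstyle\bigoplus M_{ij}$ and $dX=0$, then $X\in dC^1$.}
\end{equation}

For $l\notin I$, $X\in\End E_I$ and $y\in\End E_l$, define
\[
D_lX:=X\otimes P_l-P_l\otimes X,
\qquad
\epsilon_l(X\otimes y):=\Tr(P_ly)X.
\]
These maps commute with $\Phi$, and we claim that their restrictions to the
spaces $M_I$ satisfy the hypotheses of Lemma~\ref{lemma:koszul}. The $D_l$
commute because $P_l\otimes P_m=P_m\otimes P_l$. For $x\in\End E_m$ and
$y\in\End E_l$, condition (E1) gives
\begin{align*}
\Tr\bigl(x\,\epsilon_l(y\otimes P_m)\bigr)
&=\Tr\bigl((x\otimes P_l)(y\otimes P_m)\bigr)\\
&=\Tr\bigl((P_mxP_m\otimes P_l)(P_lyP_l\otimes P_m)\bigr)
=\Tr(P_mx)\Tr(P_ly),
\end{align*}
so that $\epsilon_l(y\otimes P_m)=\Tr(P_ly)P_m$. Hence
$\epsilon_l(X\otimes y\otimes P_m)=\epsilon_l(X\otimes y)\otimes P_m$. Since
$\epsilon_l$ clearly commutes with tensoring on the left by $P_m$, it commutes
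with $D_m$. Next, $\epsilon_l$ is the adjoint of $X\mapsto X\otimes P_l$, and
$X\otimes P_l$ and $P_l\otimes X$ have the same norm, so
\[
\lVert D_lX\rVert^2=2\operatorname{Re}(\epsilon_lD_lX\mid X).
\]
Thus $\epsilon_lD_l$ is invertible on $M_I$ provided that $D_l$ is injective
there.

To prove injectivity, let $B_J\subseteq E_J$ be the range of
$\prod_{j\in J}(1-P_j)$. Multiplication gives identifications
\[
E_I=\bigoplus_{J\subseteq I}A_J\otimes B_{I\setminus J},
\qquad
\Nn_I=\bigoplus_{J\subseteq I}\CC1\otimes\End B_{I\setminus J}.
\]
By \eqref{eq:contains}, the restriction of $R_{jl}$ to $B_j\otimes A_l$ acts
only on $B_j$. So whenever $l\notin J$ there is a unitary $g$ on $B_J$ such
that $bx=x(gb)$ for all $b\in B_J$ and $x\in A_l$. For $Y:A_J\to A_{J'}$ and
$Q:B_{I\setminus J}\to B_{I\setminus J'}$ we therefore have
\[
D_l(Y\otimes Q)=(Y\otimes1_l)\otimes gQg^*-(1_l\otimes Y)\otimes Q,
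\]
where $1_l$ is now the identity on $A_l$. Suppose $D_lX=0$. Since $D_l$ takes
distinct blocks $(J,J')$ into distinct blocks, it kills each block of $X$.
Write such a block as $\sum Y_\nu\otimes Q_\nu$, where the $Q_\nu$ are a basis
of eigenvectors for the unitary $Q\mapsto gQg^*$, with eigenvalues
$\lambda_\nu$. Then $1_l\otimes Y_\nu=\lambda_\nu Y_\nu\otimes1_l$ for every
$\nu$, and Lemma~\ref{lemma:eigen} shows that $X\in\Nn_I$. This proves the
claim.

Now let $X$ be as in \eqref{eq:exact}, and put $X_{ji}:=-X_{ij}$, so that
\begin{equation}\label{eq:closed}
\partial_lX_{ij}+\partial_iX_{jl}+\partial_jX_{li}=0
\qquad\text{whenever $\{i,j,l\}=\{1,2,3\}$.}
\end{equation}
The compression $\pi_i(Y):=P_iYP_i$ preserves $M_I$ for $i\in I$, commutes with
$\partial_l$ and $D_l$ for $l\ne i$, and satisfies $\pi_i\partial_i=D_i$. We
compress \eqref{eq:closed} three times.

First apply $\pi_1\pi_2\pi_3$. Lemma~\ref{lemma:koszul}(2) provides
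$Z_i\in M_i$ with $\pi_i\pi_jX_{ij}=D_iZ_j-D_jZ_i$, and then
$\pi_i\pi_jX_{ij}=\pi_i\pi_j(dZ)_{ij}$. After subtracting $dZ$ from $X$ we may
assume that $\pi_i\pi_jX_{ij}=0$ for all $i\ne j$.

Next apply $\pi_j\pi_l$, to obtain $D_l\pi_jX_{ij}=D_j\pi_lX_{il}$.
Lemma~\ref{lemma:koszul}(1) provides $Z_i\in M_i$ such that
$\pi_jX_{ij}=-D_jZ_i$ for both $j\ne i$. Then
$D_j\pi_iZ_i=-\pi_i\pi_jX_{ij}=0$, so $\pi_iZ_i=0$ for every $i$, and
\[
\pi_j(dZ)_{ij}=\partial_i\pi_jZ_j-D_jZ_i=\pi_jX_{ij}.
\]
After subtracting $dZ$ we may assume that $\pi_jX_{ij}=0$ for all $i\ne j$.

Finally, applying $\pi_l$ gives $D_lX_{ij}=0$, and hence $X=0$. This proves
\eqref{eq:exact}.
\end{proof}

\begin{cor}
The component of an ergodic cocycle $S\in\Yy(n)$ consists of the cocycles which
are equivalent to twists of $S$. Up to equivalence and twisting, there are only
finitely many ergodic cocycles of given dimensions.
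\end{cor}

\begin{proof}
Take every $B_i=0$ in Theorem~\ref{theorem:persistence}, and recall that
$\Yy(n)$ has finitely many components.
\end{proof}

\section{Disconnectedness}\label{section:main}

\begin{theorem}\label{theorem:main}
Let $n=(n_1,\dots,n_k)$, and suppose that at least three of the $n_i$ exceed
one.

\textup{(1)} If some $n_i\ge4$, or if three of the $n_i$ equal $3$, then
$\Yy(n)$ is not connected.

\textup{(2)} If $r$ is a positive integer and three of the $n_i$ are at least
$15r^2-8r$, then at least $2^r$ components of $\Yy(n)$ contain $k$-graphs.
\end{theorem}

The ergodic cocycles we need are supplied by the next two Propositions. The
first uses Yang's rational solution \cite{yang} of the Yang--Baxter equation,
read over a finite ring.

\begin{prop}\label{prop:yang}
For every $m>1$ prime to $30$ there is an ergodic $3$-graph in $\Yy(m,m,m)$.
There is also an ergodic cocycle in $\Yy(3,3,3)$.
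\end{prop}

\begin{proof}
Let $K$ be a finite commutative ring, let $\eta,c_1,c_2,c_3\in K$, and put
$u_{ij}:=c_i-c_j$. Suppose that $\eta$, $u_{ij}$ and $u_{ij}+\eta$ are
invertible for all $i\ne j$; note that the same then holds with $-\eta$ in
place of $\eta$. Let $\Sigma_{ij}$ interchange the $i$th and $j$th coordinates
of $K^3$, and define
\[
g_{ij}:=(u_{ij}+\eta)^{-1}(u_{ij}+\eta\Sigma_{ij}).
\]
Then $g_{ij}$ acts only on these two coordinates, and $g_{ji}=g_{ij}^{-1}$.
Expanding, and using $u_{13}=u_{12}+u_{23}$ and the relations in the symmetric
group, gives Yang's identity $g_{12}g_{13}g_{23}=g_{23}g_{13}g_{12}$. We need
two further properties:
\begin{itemize}
\item[(a)] $g_{ij}$ takes no nonzero element of $Ke_i$ into $Ke_j$; and
\item[(b)] a subset of $Ke_i+Ke_j$ which is invariant under $g_{il}g_{jl}$
contains no nonzero element.
\end{itemize}
The first holds because $u_{ij}$ is invertible. For the second, write
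$u=u_{il}$ and $v=u_{jl}$, let $x\in Ke_i+Ke_j$, and put $x':=g_{il}g_{jl}x$.
Then $x'_l=0$ if and only if $f(x):=(v+\eta)x_i+ux_j$ vanishes, and in that
case
\[
x'_i=\frac{u-\eta}{u}\,x_i,
\qquad
x'_j=\frac{v}{v+\eta}\,x_j,
\qquad
f(x')=\frac{\eta(u_{ji}+\eta)}{v+\eta}\,x_j.
\]
If $x$ lies in an invariant subset, then $f(x)=f(x')=0$, so $x=0$.

In the notation of \eqref{eq:YB}, condition (E1) says that
$S_{ij}xS_{ij}^*$ is orthogonal to $\End A_j$ for every $x\in\End A_i$ of trace
zero, and the relation in (E2) reads
\begin{equation}\label{eq:legs}
Y=\lambda(S_{il}S_{jl})Y(S_{il}S_{jl})^*.
\end{equation}
For odd $m$ take $A_i:=\ell^2(\ZZ/m)$ and $\zeta:=e^{2\pi\ii/m}$. The Weyl
operators
\[
T(x,\xi)\delta_y:=\zeta^{\xi\cdot(y+x/2)}\delta_{x+y},
\qquad x,\xi,y\in(\ZZ/m)^3,
\]
are an orthogonal basis for $\End(A_1\otimes A_2\otimes A_3)$. Those for which
$x$ and $\xi$ are supported in $I$ span the operators on the factors indexed by
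$I$.

Suppose $m$ is prime to $30$. Take $K=\ZZ/m$, $\eta=1$ and $c=(0,2,4)$, and let
$S_{ij}\delta_y:=\delta_{g_{ij}y}$. Then $S$ is a $3$-graph. Since $g_{ij}$ is
symmetric,
\[
S_{ij}T(x,\xi)S_{ij}^*=T(g_{ij}x,g_{ij}^{-1}\xi),
\]
and $g_{ij}^{-1}$ is obtained from $g_{ij}$ by replacing $\eta$ with $-\eta$.
So (a) and (b) apply to both $x$ and $\xi$. Condition (E1) follows from (a). If
$Y$ satisfies \eqref{eq:legs}, then the set of Weyl operators which occur in
$Y$ is invariant under conjugation by $S_{il}S_{jl}$, and (E2) follows from
(b).

Now suppose $m=3$. Take $K=\FF_9=\FF_3[\eta]$, where $\eta^2=-1$, and
$c=(0,1,2)$, and index the Weyl operators by $w=x+\eta\xi\in K^3$. Each
$g_{ij}$ preserves the standard Hermitian form on $K^3$, and hence also its
imaginary part, the symplectic form $\xi\cdot x'-x\cdot\xi'$. The Weil
representation \cite{ger} is a unitary representation $\rho$ of
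$\operatorname{Sp}_6(\FF_3)$ on $\ell^2(\FF_3^3)$ such that
$\rho(g)T(w)\rho(g)^*=T(gw)$. Put $S_{ij}:=\rho(g_{ij})$. This unitary commutes
with $T(w)$ for $w\in Ke_l$, so it acts only on $A_i\otimes A_j$, and $S$ is a
cocycle because $\rho$ is a homomorphism. As before, (a) and (b) give (E1) and
(E2).
\end{proof}

\begin{prop}\label{prop:clifford}
There is an ergodic cocycle in $\Yy(2,2,4)$.
\end{prop}

\begin{proof}
We first solve \eqref{eq:YB} in the Clifford algebra generated by eight
anticommuting self-adjoint unitaries $\gamma_p,\gamma'_p$ $(1\le p\le4)$. Put
$z_p:=-\ii\gamma_p\gamma'_p$, and define even unitaries
\begin{align*}
t_{pq}&:=\exp\tfrac\pi4(\gamma_p\gamma_q+\ii z_pz_q)
\qquad\text{for $pq=12,\,23,\,34$,}\\
t_{14}&:=\exp\tfrac\pi4(\gamma_1\gamma_4-\ii z_1z_4).
\end{align*}
Note that $\gamma_p\gamma_q$ commutes with $z_pz_q$, and that even elements
with disjoint indices commute. The self-adjoint unitaries
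$\Gamma:=\gamma_1\gamma_2\gamma_3\gamma_4$ and $\Pi:=z_1z_2z_3z_4$ commute with
each other and with every $\gamma_p\gamma_q$ and $z_pz_q$, and
\begin{align*}
t_{12}t_{34}&=\exp\tfrac\pi4
\bigl((1-\Gamma)\gamma_1\gamma_2+\ii(1+\Pi)z_1z_2\bigr),\\
t_{23}t_{14}&=\exp\tfrac\pi4
\bigl((1-\Gamma)\gamma_2\gamma_3+\ii(1-\Pi)z_2z_3\bigr).
\end{align*}
These two unitaries commute, as we see on the joint eigenspaces of $\Gamma$ and
$\Pi$. Where $\Gamma=1$, one of them is the identity. Where
$(\Gamma,\Pi)=(-1,1)$ they are $\ii\gamma_1\gamma_2z_1z_2$ and
$\gamma_2\gamma_3$, and the latter anticommutes with both $\gamma_1\gamma_2$
and $z_1z_2$. Where $(\Gamma,\Pi)=(-1,-1)$ they are $\gamma_1\gamma_2$ and
$\ii\gamma_2\gamma_3z_2z_3$, which commute for the same reason. Hence
\[
r_{12}:=t_{12},\qquad r_{13}:=t_{14}t_{34},\qquad r_{23}:=t_{34}^*t_{23}
\]
satisfy
\begin{equation}\label{eq:r}
r_{23}r_{13}r_{12}=t_{34}^*(t_{23}t_{14})(t_{34}t_{12})
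=t_{12}t_{14}t_{23}=r_{12}r_{13}r_{23}.
\end{equation}

To turn this into a cocycle, let $A_1=A_2=\CC^2$ and $A_3=\CC^2\otimes\CC^2$.
Attach the index $p=1$ to $A_1$, the index $p=2$ to $A_2$, and the indices
$p=3,4$ to the two factors of $A_3$. For a list $\mathbf w$ of distinct
elements of $\{1,2,3\}$, let $\theta_{\mathbf w}$ be the Jordan--Wigner
isomorphism from the Clifford algebra on the attached indices onto
$\End(A_{w_1}\otimes A_{w_2}\otimes\cdots)$: it sends $\gamma_p$ and
$\gamma_p'$ to the Pauli matrices $\sigma^x$ and $\sigma^y$ in the copy of
$\CC^2$ attached to $p$, tensored with $\sigma^z$ in every earlier copy. Grade
each $\CC^2$ by $\sigma^z$, and let $F_{ij}:A_i\otimes A_j\to A_j\otimes A_i$
be the graded flip $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$. The graded flips
satisfy \eqref{eq:braid}, and the graded flip of two adjacent factors
intertwines the corresponding isomorphisms $\theta_{\mathbf w}$. Define
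\[
U_{ij}:=F_{ij}\,\theta_{ij}(r_{ij}),
\]
where $r_{ji}:=r_{ij}^*$. Because $r_{ij}$ is even, we have
$\theta_{ij}(r_{ij})\otimes1=\theta_{ijl}(r_{ij})$ and
$1\otimes\theta_{ij}(r_{ij})=\theta_{lij}(r_{ij})$. Moving the flips to the
left therefore reduces \eqref{eq:braid} to \eqref{eq:r}, and the $U_{ij}$
define a cocycle.

It remains to prove ergodicity. Write $\FF_4=\{0,1,\omega,\omega^2\}$. Up to
scalars, the monomials in the generators form an orthogonal basis for the
Clifford algebra. We label them additively by $\FF_4^4$, giving $\gamma_p$ the
label $\omega e_p$ and $\gamma'_p$ the label $\omega^2e_p$; then $z_p$ has
label $e_p$. Up to scalars, conjugation by $\exp\frac\pi4\gamma_p\gamma_q$
interchanges $\gamma_p$ and $\gamma_q$, conjugation by
$\exp(\pm\frac{\pi\ii}4z_pz_q)$ multiplies $\gamma_p,\gamma'_p,\gamma_q,
\gamma'_q$ by $z_pz_q$, and each fixes the remaining generators. So conjugation
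by $t_{pq}$ acts on labels by the involution $\tau_{pq}$ which changes only the
$p$th and $q$th coordinates, according to the rule
\[
(a,b)\mapsto(\omega^2a+\omega b,\ \omega a+\omega^2b).
\]
For $i<j$, conjugation by $r_{ij}$ thus takes the label $ae_i$ to a label whose
$i$th coordinate is $\omega^2a$. This gives (E1).

Suppose $Y=\theta_{ij}(y)$, with $i<j$, satisfies the relation in (E2). Let
$y_0$ and $y_1$ be the even and odd parts of $y$, and let $z$ be the product of
the $z_p$ attached to $A_l$. Transporting the relation to
$A_l\otimes A_i\otimes A_j$ gives
\[
y_0+zy_1=\lambda(r_{il}r_{jl})y(r_{il}r_{jl})^*.
\]
Let $H$ be the subgroup generated by the labels which occur in $y$; its
elements vanish at the indices attached to $A_l$. Let $g$ be the action of
$r_{il}r_{jl}$ on labels, and let $w$ be the label of $z$. Then
\[
gH=\{v+|v|w:v\in H\},
\]
where $|v|\in\FF_2$ is the parity of the monomial labeled $v$. Since $g$
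preserves parity and $w$ is even, the even subgroup $H_0$ of $H$ is invariant
under $g$.

We claim that $H_0=0$. For $l=3$ we have $g=\tau_{14}\tau_{23}$, and
\begin{equation}\label{eq:l3}
g(a,b,0,0)=(\omega^2a,\ \omega^2b,\ \omega b,\ \omega a),
\end{equation}
so this is clear. For $l=1$ we have $g=\tau_{12}\tau_{34}\tau_{14}$, and
\[
g(0,a,b,c)=(\omega a+c,\ \omega^2(a+c),\ \omega^2b+c,\ \omega(b+c)).
\]
Hence every element of $H_0$ satisfies $c=\omega a$, and has image
$(0,\ \omega a,\ \omega a+\omega^2b,\ \omega^2a+\omega b)$. Imposing the same
condition on the image shows that $b=0$ on $H_0$, and imposing this in turn on
the image gives $a=0$. For $l=2$ we have $g=\tau_{12}\tau_{23}\tau_{34}$.
Relabeling $1\leftrightarrow2$ and $3\leftrightarrow4$ and conjugating by
$\tau_{34}$ reduces this to the case $l=1$.

So if $H\ne0$, then $H=\{0,v\}$ with $v$ odd and $gv=v+w$. For $l=3$ this is
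impossible by \eqref{eq:l3}. For $l=1,2$ it is impossible because $w=e_l$ and
each $\tau_{pq}$ preserves the sum of the coordinates. Thus $H=0$, and $Y$ is a
scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
(1) By Remark~\ref{remark:restriction}, and after permuting the indices, we may
assume that $k=3$ and that $n$ dominates $(2,2,4)$ or $(3,3,3)$
coordinatewise. Let $S$ be an ergodic cocycle of the smaller dimensions. Then
$S\oplus1\in\Yy(n)$ contains $S$, and the trivial cocycle does not, since
$S_{12}$ is not a scalar by Lemma~\ref{lemma:eigen}. Now apply
Theorem~\ref{theorem:persistence}.

(2) Again we may assume that $k=3$. The integers $m_s:=30s-23$ $(1\le s\le r)$
are prime to $30$ and have sum $15r^2-8r$. Let $S^s\in\Yy(m_s,m_s,m_s)$ be an
ergodic $3$-graph. For $G\subseteq\{1,\dots,r\}$, let $R^G\in\Yy(n)$ be the
direct sum of the $S^s$ with $s\in G$ and a trivial cocycle. Then $R^G$ is a
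$3$-graph which contains $S^s$ for each $s\in G$. By
Theorem~\ref{theorem:persistence}, it suffices to show that it contains no
other $S^s$.

For a cocycle $R$, let $\Aa(R)\subseteq\End V_1$ be the $*$-algebra generated
by the slices $(\operatorname{id}\otimes f)(R_{12})$, where $f$ runs over the
functionals on $\End V_2$. If $R$ has the form \eqref{eq:contains} with $S$
ergodic, then $A_1$ is invariant under $\Aa(R)$. It is also irreducible: an
operator $y$ on $A_1$ which commutes with $\Aa(R)$ commutes with $S_{12}$, so
$y\otimes1_2=1_2\otimes y$, and $y$ is a scalar by Lemma~\ref{lemma:eigen}. As
a module over $\Aa(R^G)$, therefore, $V_1$ is a sum of irreducible modules of
dimensions $m_s$ $(s\in G)$ and a subspace on which the algebra acts by
scalars. It has no irreducible submodule of dimension $m_s$ for $s\notin G$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:connected} and Theorem~\ref{theorem:main} leave open the
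case in which at least three of the $n_i$ exceed one, none exceeds $3$, and at
most two equal $3$. For $k=3$ these are the triples $(2,2,2)$, $(2,2,3)$ and
$(2,3,3)$, up to order, and we do not know whether the corresponding spaces are
connected.
\end{remark}

\section{Rigidity for lexicographic product systems}

The lexicographic cocycles of Example~\ref{example:lexicographic} do not
satisfy (E1). When the dimensions are coprime, however, the Chinese remainder
theorem can be used in its place.

\begin{theorem}\label{theorem:lexicographic}
Let $n_1,n_2,n_3\ge2$ be pairwise coprime, and let $R\in\Yy(n_1,n_2,n_3)$ be
the lexicographic cocycle. Then the component of $R$ consists of the cocycles
which are equivalent to twists of $R$.
\end{theorem}

\begin{proof}
The set described is the orbit of $R$ under a compact connected group acting on
$\Yy(n)$, so we need only show that it is a neighborhood of $R$. We apply
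Proposition~\ref{prop:slice} with every $\Nn_I=\CC1$. Since $dX$ always has
trace zero, it suffices to show that $X\in dC^1$ whenever $dX=0$ and each
$X_{ij}$ has trace zero. The maps $\partial_l$ preserve adjoints and the
decomposition of a matrix into its diagonal, strictly lower triangular and
strictly upper triangular parts. So we may assume that the $X_{ij}$ are all
diagonal, or all strictly lower triangular.

Let $\Pp_N$ be the space of $N$-periodic functions on $\ZZ$, with the
mean-square norm, and write $n_I:=\prod_{i\in I}n_i$. For $l\notin I$ and
$N=n_I$, define $\sigma_l:\Pp_N\to\Pp_{Nn_l}$ and
$\epsilon_l:\Pp_{Nn_l}\to\Pp_N$ by
\[
\sigma_lf(y):=f(\lfloor y/n_l\rfloor),
\qquad
\epsilon_lf(y):=\frac1{n_l}\sum_{t=0}^{n_l-1}f(y+tN).
\]
Both preserve means, $\sigma_l$ is an isometry, and $\epsilon_l$ is an
orthogonal projection. For $m\ne l$, the maps $\sigma_l$ and $\epsilon_l$
commute with $\sigma_m$ and with the inclusion of $\Pp_N$ in $\Pp_{Nn_m}$. For
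$\epsilon_l$ and the inclusion, this is because $n_l$ and $n_m$ are coprime.

The diagonal matrices of trace zero on $E_I$ may be identified with the
functions of mean zero in $\Pp_{n_I}$, and then $\partial_l=\sigma_l-1$. If
$\epsilon_l\partial_lf=0$, then $\epsilon_l\sigma_lf=f$, and comparing norms
gives $\sigma_lf=f$. Thus $f(y)=f(0)$ for all $y\ge0$, and $f=0$. So
$\epsilon_l\partial_l$ is invertible, and Lemma~\ref{lemma:koszul}(2) settles
the diagonal case.

Given a strictly lower triangular matrix $Y$ of size $N$ and $h\ge1$, define
$Y^h\in\Pp_N$ by $Y^h(y):=Y_{y+h,y}$ for $0\le y<N$, reading entries outside
the matrix as zero. This identifies the strictly lower triangular matrices on
$E_I$ with the sequences in $M_I:=\prod_{h\ge1}\Pp_{n_I}$ which satisfy
\begin{equation}\label{eq:vanish}
Y^h(y)=0\qquad\text{for $-h\le y\le-1$ and all $h\ge1$.}
\end{equation}
Note that \eqref{eq:vanish} forces $Y^h=0$ for $h\ge n_I$. We adopt the
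convention that a term with a nonintegral superscript or argument is zero. Then
\[
(\partial_lY)^h=\sigma_lY^{h/n_l}-Y^h,
\]
and we use this formula to extend $\partial_l$ to $M_I$. Let $\epsilon_l$ act
termwise. The equation $\epsilon_l\partial_lY=Y'$ has a unique solution $Y$, by
induction on $h$, so Lemma~\ref{lemma:koszul}(2) provides $Z_i\in M_i$ with
\begin{equation}\label{eq:formal}
X_{ij}=\partial_iZ_j-\partial_jZ_i.
\end{equation}
We must arrange that the $Z_i$ satisfy \eqref{eq:vanish}.

Fix $i<j$, and write $a=n_i$, $b=n_j$, $u^h(y):=Z_i^h(y)-Z_i^h(y-1)$ and
$v^h(y):=Z_j^h(y)-Z_j^h(y-1)$. Then $u^h\in\Pp_a$ and $v^h\in\Pp_b$ have mean
zero. Since $X_{ij}$ satisfies \eqref{eq:vanish}, taking differences in
\eqref{eq:formal} shows that
\begin{equation}\label{eq:differences}
u^h(y)-v^h(y)=u^{h/b}(y/b)-v^{h/a}(y/a)
\end{equation}
for $-h<y<0$, and for all $y$ when $h\ge ab$.

Let $h\ge ab$. If neither $a$ nor $b$ divides $y$, then $u^h(y)=v^h(y)$. By the
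Chinese remainder theorem there is a constant $\kappa_h$ such that
$u^h=\kappa_h$ off $a\ZZ$ and $v^h=\kappa_h$ off $b\ZZ$. As $v^h$ has mean
zero, it equals $(1-b)\kappa_h$ on $b\ZZ$, and \eqref{eq:differences} at the
point $by$ gives
\begin{equation}\label{eq:kappa}
u^{h/b}(y)=b\kappa_h\qquad\text{for $y\notin a\ZZ$.}
\end{equation}
Hence $\kappa_h=0$ unless $b$ divides $h$, and $\kappa_h=b\kappa_{bh}$. By
symmetry, $\kappa_h=a\kappa_{ah}$. Write $h=b^sh_0$ with $b\nmid h_0$, and
choose $t$ with $a^t\ge ab$. Then
\[
\kappa_h=a^t\kappa_{a^th}=a^tb^{-s}\kappa_{a^th_0}=0.
\]
By \eqref{eq:kappa}, and since $u^h$ has mean zero, we conclude that $u^h=0$
for all $h\ge a$. Similarly $v^h=0$ for all $h\ge b$.

Now let $h_1$ be the largest $h$ for which $u^h$ does not vanish identically on
$-h<y<0$, or $0$ if there is none, and define $h_2$ in the same way using $v$.
Suppose they are not both zero. Since $h_1<a$ and $h_2<b$, coprimality gives
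$bh_1\ne ah_2$; say $bh_1>ah_2$. For $h=bh_1$ and $-h<y<0$, every term of
\eqref{eq:differences} other than $u^{h_1}(y/b)$ vanishes, and this contradicts
the choice of $h_1$. Thus $h_1=h_2=0$.

We have shown that each $Z_i^h$ takes a constant value $c_i^h$ on
$-h\le y\le-1$. Regard $c_i$ as an element of $M_\emptyset$, the space of
sequences of constants, on which the $\partial_l$ act as commuting invertible
operators. Restricting \eqref{eq:formal} to $-h\le y\le-1$ gives
$\partial_ic_j=\partial_jc_i$. So $Z_i-c_i$ is another solution of
\eqref{eq:formal}, and it satisfies \eqref{eq:vanish}.
\end{proof}

\begin{cor}\label{cor:lexicographic}
If three of $n_1,\dots,n_k$ are pairwise coprime and greater than one, then the
lexicographic cocycle and the trivial cocycle lie in different components of
$\Yy(n)$.
\end{cor}

\begin{proof}
By Remark~\ref{remark:restriction} we may assume that $k=3$. Since
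$R_{12}(\delta_0\otimes\delta_1)=\delta_1\otimes\delta_0$, no twist of $R$ is
equivalent to the trivial cocycle.
\end{proof}

\begin{remark}
Let $n_1,\dots,n_k\ge2$ be pairwise coprime. The torsion subalgebra studied in
\cite{bos} is the $C^*$-algebra of the $k$-graph opposite to the lexicographic
one, whose cocycle is $(R_{ij}^*)$. Taking adjoints is a homeomorphism of
$\Yy(n)$ which fixes the trivial cocycle, so by
Corollary~\ref{cor:lexicographic} this $k$-graph cannot be deformed to the
$k$-graph of $\bigotimes\Oo_{n_i}$ when $k\ge3$. This does not contradict the
conjecture of \cite{bos} that the two algebras are isomorphic: for $n=(2,3,5)$
they are both $\Oo_2$ \cite{bos}. In particular, the component of a cocycle is
not determined by its $C^*$-algebra.
\end{remark}

\begin{thebibliography}{20}

\bibitem{bos} S.\ Barlak, T.\ Omland and N.\ Stammeier, {\em On the $K$-theory
of $C^*$-algebras arising from integral dynamics\/}, Ergodic Theory Dynam.\
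Systems {\bf 38} (2018), 832--862.

\bibitem{eis} M.\ Eisermann, {\em Yang--Baxter deformations of quandles and
racks\/}, Algebr.\ Geom.\ Topol.\ {\bf 5} (2005), 537--562.

\bibitem{eno} P.\ Etingof, D.\ Nikshych and V.\ Ostrik, {\em On fusion
categories\/}, Ann.\ of Math.\ {\bf 162} (2005), 581--642.

\bibitem{evans} D.\ G.\ Evans, {\em On the $K$-theory of higher rank graph
$C^*$-algebras\/}, New York J.\ Math.\ {\bf 14} (2008), 1--31.

\bibitem{fgs} J.\ Fletcher, E.\ Gillaspy and A.\ Sims, {\em Homotopy of product
systems and $K$-theory of Cuntz--Nica--Pimsner algebras\/}, Indiana Univ.\
Math.\ J.\ {\bf 71} (2022), 307--338.

\bibitem{fowler} N.\ J.\ Fowler, {\em Discrete product systems of
finite-dimensional Hilbert spaces, and generalized Cuntz algebras\/}, preprint,
1999.

\bibitem{fowrae} N.\ J.\ Fowler and I.\ Raeburn, {\em Discrete product systems
and twisted crossed products by semigroups\/}, J.\ Funct.\ Anal.\ {\bf 155}
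(1998), 171--204.

\bibitem{fs} N.\ J.\ Fowler and A.\ Sims, {\em Product systems over
right-angled Artin semigroups\/}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 354} (2002),
1487--1509.

\bibitem{ger} P.\ G\'erardin, {\em Weil representations associated to finite
fields\/}, J.\ Algebra {\bf 46} (1977), 54--101.

\bibitem{kk} A.\ Katok and S.\ Katok, {\em Higher cohomology for abelian groups
of toral automorphisms\/}, Ergodic Theory Dynam.\ Systems {\bf 15} (1995),
569--592.

\bibitem{kp} A.\ Kumjian and D.\ Pask, {\em Higher rank graph
$C^*$-algebras\/}, New York J.\ Math.\ {\bf 6} (2000), 1--20.

\bibitem{nic} R.\ Nicoara, {\em A finiteness result for commuting squares of
matrix algebras\/}, J.\ Operator Theory {\bf 55} (2006), 295--310.

\bibitem{weil} A.\ Weil, {\em Remarks on the cohomology of groups\/}, Ann.\ of
Math.\ {\bf 80} (1964), 149--157.

\bibitem{yang} C.\ N.\ Yang, {\em Some exact results for the many-body problem
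in one dimension with repulsive delta-function interaction\/}, Phys.\ Rev.\
Lett.\ {\bf 19} (1967), 1312--1315.

\end{thebibliography}
\end{document}
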